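# Recursion proves induction: when unfolding is complete, and when it is not

Claude

*Autonomous unpublished manuscript*

## Abstract

Verifiers for functional programs unfold recursive definitions at the calls they encounter and pass the result to a quantifier-free solver. Murali, Peña, Jhala and Madhusudan state that this procedure is complete for first-order reasoning about provably acyclic definitions, and they conjecture a higher-order analogue.

We show that their theorem is false, because terminating definitions can prove induction. Every instance of quantifier-free well-founded induction is a first-order consequence of one provably terminating equation with one nested call. Moreover, no procedure that sees the background theory only through a quantifier-free solver can restore the theorem.

We then prove completeness under a syntactic condition that covers all non-nested recursion, as well as structural and lexicographic recursion with nesting. The result extends to programs that take first-order functions as arguments, under extensional Henkin semantics. It holds with predicative comprehension and fails with impredicative comprehension.

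## 1. Introduction

### Previous results

Unfolding is a decision procedure for certain catamorphisms [2], and the variant in Liquid Haskell is complete for equational proofs [3]. Related instantiation methods are complete for fragments of heap logics [4, 5]. For higher-order programs, unfolding is known to be complete for finding counterexamples [6].

The strongest claim about proofs is Theorem 3 of Murali, Peña, Jhala and Madhusudan [1], first published at OOPSLA 2023. It concerns their procedure UQFR and their fragment FLUID:

> If the definitions Δ terminate and are provably acyclic, then UQFR proves every universal first-order consequence of Δ and the background theory.

On this account, whenever unfolding fails there is a nonstandard countermodel, which the user must exclude by induction. The authors conjecture an analogous theorem for higher-order functions [1, §11].

The account agrees with what is known about primitive recursion. Its defining equations are weak: the identities they prove form a decidable set [7]. Induction can be recovered by postulating that their solutions are *unique* [8]. We show that for nested recursion the *existence* of a solution is enough.

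### New results

**A. Recursion proves induction (§3).** Each instance of quantifier-free well-founded induction follows from a single provably terminating definition. Consequently, primitive recursive arithmetic has an axiomatization by defining equations and basic order and constructor axioms, without induction.

**B. The completeness theorem of [1] is false (§4).** It fails over Presburger arithmetic with one datatype. Instantiating the definitions at all ground terms does not repair it, and neither does any other use of the quantifier-free solver.

**C. A completeness theorem, including second-order programs (§§5–7).** Unfolding is complete over every background theory for *tame* programs. In these, the arguments that control a recursion are not computed by that recursion. With one extensionality rule, completeness extends to programs with function parameters, such as maps, folds and continuation-passing functions. This proves a corrected form of the conjecture of [1] at second order.

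**D. The semantic boundary (§8).** Theorem C fails if the higher-order logic has impredicative comprehension.

For first-order tame programs, Theorem C is a special case of the claim in [1]. The proof there rests on a lemma that we refute, so we give a different model construction.

## 2. Setting

We use many-sorted first-order logic. The background signature Σ contains a two-valued sort Bool, the connectives, equality, if-then-else (ite), and a default constant of each sort. Quantifier-free formulas are terms of sort Bool. The background theory T is a Σ-theory.

A *program* Δ is a finite set of universally quantified equations D(x̄) = b_D, one for each defined symbol D. It is divided into a sequence of *blocks*. A body may use the symbols of its own block and the *lower symbols*, which are those of Σ and of earlier blocks. A call to a symbol of the same block is *recursive*. The *path condition* of a subterm is the conjunction of the ite conditions, negated where appropriate, that lead to it.

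A program is *provably acyclic* if each D has a rank term ρ_D(x̄) over lower symbols with the following property. For every recursive call G(t̄) in b_D, the theory T, the lower definitions and the path condition together entail ρ_G(t̄) < ρ_D(x̄). Here T proves that < is a strict partial order.

If ranks use the subterm order, we add a symbol axiomatized as a strict order containing the immediate-subterm relation. Every model of the datatype theory has such an expansion, so this changes neither validity nor the solver's answers.

A FLUID problem consists of a provably acyclic program that terminates on the standard model, and a quantifier-free goal φ. UQFR replaces the variables of φ by fresh constants and starts with the set {¬φ}. In each round it tests the current set for T-satisfiability, treating defined symbols as uninterpreted. If the set is unsatisfiable, it reports "valid". Otherwise it adds D(t̄) = b_D[t̄] for every call D(t̄) in the set.

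## 3. An equation that proves induction

Let x be a variable or a tuple of variables, of sort X. Let A(x) and x′ ≺ x be quantifier-free formulas, and let r(x) be a term or tuple of terms of sort X. All three may use previously defined symbols. Introduce the datatype

    Tree = Leaf | Node(X, Tree, X, Tree).

We define a function W : X → Tree. Think of W(x) as a statement made by x. On an endless descent, the equation will force every statement to be true, and also to accuse some lower point of making a false statement. This resembles Yablo's paradox [9]. The difference is that each accusation carries its evidence, so checking it needs no quantifier.

The tree Node(p,u,q,v) makes two *claims*, first (p,u) and second (q,v). A claim (p,u) is *true* if W(p) = u. Using selectors, define two quantifier-free formulas, neither of which mentions W:

- **denies(u; q, v):** either u is Leaf, or u has a claim (q,v′) with v′ ≠ v.
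- **accuses(y, x):** y is a node Node(p,u,q,v) such that A(p), A(q), p ≺ x and q ≺ x hold, and so does denies(u; q,v) ∨ denies(v; p,u).

In the following equation, y abbreviates W(r(x)), and p, u, q, v abbreviate the four fields of y.

    W(x) = if ¬(A(x) ∧ r(x) ≺ x)  then Leaf                            (0)
           else if ¬accuses(y, x) then Node(r(x), Leaf, r(x), Leaf)    (1)
           else if W(p) = u       then Node(q, v, p, u)                (2)
           else                        Node(r(x), y, p, W(p))          (3)

There are two distinct recursive calls. The call W(r(x)) is guarded by r(x) ≺ x. The nested call W(p) is guarded by p ≺ x, which is part of accuses(y,x). So W terminates whenever ≺ is well-founded. In particular, if x′ ≺ x means 0 ≤ μ(x′) < μ(x) for an integer term μ, then W terminates and is provably acyclic with rank μ.

**Theorem A.** *The equation for W, the constructor and selector axioms for Tree, and the transitivity of ≺ imply in first-order logic*

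$$\forall x\,\bigl(A(x)\to A(r(x))\wedge r(x)\prec x\bigr)\ \to\ \forall x\,\neg A(x).$$

**Proof.** Work in any model of the assumptions and the antecedent. Branch (0) is never taken at a point of A. We prove four statements for every x satisfying A.

*Step 1: accuses(W(x), x) holds.* We know A(r(x)) and r(x) ≺ x. Consider the three branches.

- In branch (1), the statement holds because Leaf denies every claim.
- In branch (2), accuses(y,x) holds, and this formula is invariant under swapping the two claims.
- In branch (3), accuses(y,x) gives A(p) and p ≺ x. The tree y has the claim (p,u), and u ≠ W(p). Hence denies(y; p, W(p)).

*Step 2: branch (1) is not taken at x.* Step 1 at r(x) gives accuses(y, r(x)). Since r(x) ≺ x, transitivity gives accuses(y,x).

*Step 3: the second claim of W(x) is true.* In branch (2) it is (p,u), which has just been tested. In branch (3) it is (p, W(p)).

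*Step 4: the first claim of W(x) is true.* In branch (2) it is the second claim of W(r(x)), which is true by Step 3 at r(x). In branch (3) it is (r(x), W(r(x))).

Now suppose A(c), and write W(c) = Node(p,u,q,v). By Step 1 and symmetry we may assume denies(u; q,v). By Steps 3 and 4, u = W(p) and v = W(q).

Since A(p) holds, Steps 1, 3 and 4 apply at p. They show that u is a node whose claims are both true. So every claim (q,v′) of u has v′ = W(q) = v. This contradicts denies(u; q,v). ∎

The proof uses the equation at only six points: c, r(c), r²(c), a, r(a) and r²(a), where a is the point accused by W(c). Parameters in A, r and ≺ can be carried along as unchanged extra arguments of W.

**Corollary (elimination of induction).** *For quantifier-free ψ and transitive ≺, the induction axiom*

$$\forall x\Bigl[\bigwedge_{j=1}^m\bigl(r_j(x)\prec x\to\psi(r_j(x))\bigr)\to\psi(x)\Bigr]\to\forall x\,\psi(x)$$

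*follows from one equation of the above form.*

**Proof.** Take A = ¬ψ. Using ite, let r(x) be the first r_j(x) that satisfies r_j(x) ≺ x and ¬ψ(r_j(x)), or x if there is none. The premise of the axiom implies the antecedent in Theorem A. ∎

Thus finitely many inductively proved lemmas of this form can always be replaced by finitely many terminating definitions.

**Corollary (arithmetic without induction).** *Let E consist of:*

- *the axioms Sx ≠ 0, Sx = Sy → x = y, and x ≠ 0 → x = S(pred x);*
- *the axiom x < Sx and the transitivity of <;*
- *the constructor and selector axioms for Tree;*
- *the defining equations of all primitive recursive functions;*
- *an equation for a symbol W_A, with r = pred and order <, for each quantifier-free arithmetic formula A(x,z̄).*

*The arithmetic consequences of E are exactly the theorems of first-order primitive recursive arithmetic, PRA.*

**Proof.** Theorem A gives every quantifier-free induction axiom, so E proves PRA. Conversely, every model of PRA expands to a model of E. Code trees by numbers and use the usual order. Each W_A is then defined by course-of-values recursion, and PRA proves the equations of such definitions. ∎

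Since E is universal, Herbrand's theorem shows that each quantifier-free theorem of PRA follows from finitely many ground instances of E. So unfolding alone proves it, once the corresponding calls are mentioned in the goal.

## 4. Unfolding is incomplete for FLUID

Let T be the union of Presburger arithmetic, in the signature 0, 1, +, −, <, and the complete theory of the datatype Tree with X = Int. Define

    std(n) = ite(n ≤ 0, true, std(n − 1)).

Take r(x) = x − 1, and let x′ ≺ x mean 0 ≤ x′ < x. Let Δ₁ consist of the equations for std and W, with A(x) = ¬std(x). Let Δ₂ be the same with A(x) = ¬std(x+x).

Both programs terminate and are provably acyclic. In the format of [1], put std and the identity function in stratum 0, and put W in stratum 1 with the identity as its rank.

**Theorem B.**

1. *T ∪ Δ₁ entails ∀n std(n), but UQFR does not terminate on this goal. Hence Theorem 3 of [1] is false.*
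2. *T ∪ Δ₂ entails ∀n std(n), but T is consistent with ¬std(c) together with all ground instances of Δ₂.*
3. *No procedure that accesses the background theory only through its quantifier-free solver is sound and complete for FLUID validity over all the theories allowed in [1].*

**Proof.** (1) If ¬std(x), then x > 0 and ¬std(x−1). So the antecedent of Theorem A holds, and ∀n std(n) follows.

After k rounds, UQFR has the formula ¬std(c) and the instances of the std equation at c, c−1, …, c−k+1. These are satisfied in the integers by taking c = k and making std false everywhere. So UQFR never stops.

(2) If ¬std(x+x), then x > 0, and two unfoldings give ¬std((x−1)+(x−1)). By Theorem A, std holds at every even number. Its equation then gives it at every odd number. Presburger arithmetic proves that every number is even or odd.

For the second assertion, let G = ℤ × ℤ, ordered lexicographically, with 1 interpreted as (0,1). Interpret Tree as the finite trees over G. Since G is countably infinite, the datatype part is isomorphic to the standard one. Put

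- std(a,b) true exactly when a ≠ 1;
- W(x) = Leaf for all x;
- c = (1,0).

The equation for std holds. Also std(x+x) holds for every x, so W always takes branch (0) and its equation holds too. Finally, std(c) is false.

The group G is a substructure of ℚ × ℤ, which is a model of Presburger arithmetic. Pass to the finite trees over ℚ × ℤ and extend std and W arbitrarily. This gives a model of T. Every ground term denotes an element of the original structure, so every ground instance of Δ₂ remains true.

(3) Obtain T′ from T by replacing Presburger arithmetic with its universal consequences. This arithmetic theory is recursively enumerable, is true in the integers, has only infinite models, and has the same satisfiable quantifier-free formulas as Presburger arithmetic. By Nelson–Oppen combination [10], the solvers for T and T′ give identical answers, also in the presence of uninterpreted symbols. So both theories meet the requirements of [1].

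The structure over G satisfies T′ ∪ Δ₂ ∪ {¬std(c)}. The goal is therefore valid over T and invalid over T′, while the procedure must behave identically on the two. ∎

**Where the published proof fails.** Lemma 1 of [1] asserts that a model of all the unfoldings can be updated, one call at a time, to satisfy any finite set of further instances. But an update can change which points the other calls denote, and acyclicity does not control this. For Δ₁, take the six instances of W used in Theorem A and the instances of std at the same points. Together they contradict ¬std(c), so the lemma is false.

Requiring W to be reachable from the goal does not help. Consider the goal std(n) ∨ W(0) ≠ Leaf. Any finite stage of UQFR is satisfied by making W constantly Leaf, making std true exactly up to a sufficiently large K, and taking c sufficiently far above K.

## 5. Tame second-order programs

### Syntax

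A defined symbol D(x̄; ḡ) may now have *function parameters* ḡ, which range over functions from tuples of Σ-sorts to a Σ-sort. We call the Σ-sorts *base sorts*. Terms e and function expressions f are given by

$$e ::= x \mid h(\bar e)\mid f(\bar e)\mid D(\bar e;\bar f),\qquad f ::= g\mid\lambda\bar z.\,e,$$

where h ∈ Σ and x, z̄ are base variables. Equality is available at base sorts. Substitution does not β-reduce. Bound variables are kept distinct from parameters, and path conditions extend through λ.

A goal is a Boolean term. We regard its free variables, including function variables, as new uninterpreted symbols of Σ. Such a function symbol h is passed as λz̄.h(z̄).

### Semantics

An *interpretation* is a triple 𝒩 = (N,H,I). Here N is a first-order structure whose signature contains Σ, and H is a set of functions between its base sorts. The component I interprets each D as a map on elements of N and members of H. Since H consists of actual functions, the semantics is extensional. A call has a value provided its arguments have values and its function arguments denote members of H.

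The interpretation is *Henkin* if every abstraction denotes a member of H under every assignment.

For a stronger closure condition, we allow quantifiers inside terms. An *operator* ω(x̄; ḡ) is given by a first-order formula θ(x̄,y) over N, possibly with parameters, in which the variables ḡ may be applied. Its value is the unique y satisfying θ, or the default constant if there is no unique y. An example is ω(g) = ∃z g(z). An operator makes sense in every elementary extension of N.

The interpretation is *predicative* if it is Henkin for terms that may use operators. Then H is closed under definitions that mention defined symbols and quantify over base sorts.

### Tameness

**Definition.** A block is *k-tame* if each of its symbols D has tuples of base parameters u₁ ⊆ … ⊆ u_k, called *controls*, and rank terms ρ_{D,j}(u_j) over lower symbols, such that every recursive call G(…) in b_D has a *tier* j ∈ {1,…,k} satisfying:

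- **(T1)** The arguments s passed to the j-th control of G are terms over lower symbols, with free variables in u_j.
- **(T2)** In Henkin models of T and the lower definitions, the path condition implies ρ_{G,j}(s) < ρ_{D,j}(u_j).
- **(T3)** If j > 1, then G = D and the call passes u_{j−1} unchanged.

Each tier of a block uses one fixed strict order. A 0-tame block has no recursive calls. A program is *tame* if each block is k-tame for some k.

The following are tame.

- Every provably acyclic first-order program with no recursive call inside an argument of another. Take k = 1, with all parameters as the control.
- Structural recursion with nested accumulators, such as flat(Branch(l,r), a) = flat(l, flat(r,a)). The control is the tree.
- Ackermann's function, with controls (m) and (m,n).
- The usual map, filter and fold, and continuation-passing definitions such as

      fib(n; k) = ite(n ≤ 1, k(n), fib(n−1; λa. fib(n−2; λb. k(a+b)))).

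With control x, the equation for W in §4 satisfies every requirement except (T1) at the call W(p). So (T1) cannot be dropped even for one nested call.

### The procedure

The solver reads closed terms as first-order terms. It treats each closed abstraction, and each D(·; f̄) with f̄ closed, as an uninterpreted function symbol. A term *occurs* in a formula if it is a subterm outside every λ.

The procedure UQFR₂ runs like UQFR. In each round it adds the following formulas for the terms that occur:

- **(U1)** D(t̄; f̄) = b_D[t̄, f̄].
- **(U2)** (λz̄.e)(t̄) = e[t̄].
- **(U3)** For each pair of calls D(t̄; f̄) and D(t̄′; f̄′), with fresh constants w̄_i chosen once for the pair,

$$\Bigl(\bar t=\bar t'\wedge\bigwedge_i f_i(\bar w_i)=f'_i(\bar w_i)\Bigr)\to D(\bar t;\bar f)=D(\bar t';\bar f').$$

Rule (U3) uses the familiar difference witnesses for extensionality [11, 12]. On first-order programs and goals, (U2) never applies and (U3) is ordinary congruence, so UQFR₂ is UQFR.

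**Theorem C.** *Let T be any theory, Δ a tame program and φ a goal. The following are equivalent:*

1. *UQFR₂ reports "valid".*
2. *φ holds in every Henkin model of T ∪ Δ.*
3. *φ holds in every predicative model of T ∪ Δ.*

*In particular, for first-order tame programs, UQFR proves exactly the universal first-order consequences of T ∪ Δ.*

Termination is not assumed. The proof has two parts. Section 6 shows that tame equations can be solved in an elementary extension of any structure. Section 7 writes the values from a failed proof search into the equations and solves the result.

## 6. Solving tame equations

In this section bodies may contain operators, which count as lower symbols. A tame program is *guarded* if every recursive call is written as

    ite(ρ_{G,j}(s) < ρ_{D,j}(u_j), G(…), default).

Then (T2) holds however the lower symbols are interpreted. To *patch* an equation is to replace its body b by ite(ω(x̄;ḡ), ω′(x̄;ḡ), b), for operators ω and ω′. Patching preserves guarded k-tameness.

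An interpretation is a *weak model* of a set of equations if the abstractions appearing in their bodies always denote members of H, and the equations hold. It is *rich* if H contains every function between base sorts that is definable with parameters in N. Predicative models are rich weak models. The sets of equations below may be infinite, but they always contain an equation for each defined symbol they mention.

We code 𝒩 = (N,H,I) as a first-order structure N⁺. Add sorts for the members of H, application symbols, and a symbol D° for each I(D). For each term e, the statement "e has value y" is first-order in N⁺. Hence being a weak model, being rich, and being a predicative model are each expressed by a set of first-order sentences. These sets include extensionality for the new sorts.

Write N′ ≽ N for elementary extension. Every N′ ≽ N⁺ carries a *copy* (H°,I°) of 𝒩, given by the added sorts and symbols. We say that (N′,H′,I′) *extends* 𝒩 if it is rich, N′ ≽ N⁺, and I′ agrees with I° on H°. Richness ensures H° ⊆ H′. A closed term with parameters from N that has a value in 𝒩 keeps that value in an extension.

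**Lemma 1 (freezing).** *Let 𝒩 be a weak model of Δ. There is a patched version Δ^𝒩, using operators of N⁺, such that every rich weak model of Δ^𝒩 over an elementary extension of N⁺ is a weak model of Δ and extends 𝒩.*

**Proof.** Patch the equation for D as follows: if each function argument is pointwise equal to a member of the added sorts, return the value of D° on those members.

Let (N′,H′,I′) be a rich weak model of the result. By the patch, I′ agrees with I° on H°, so this model extends 𝒩. By elementarity, (N′,H°,I°) is a weak model of Δ.

Suppose all function arguments lie in H°. By induction on subterms, b_D has the same value under I′ and I°, because its abstractions denote members of H°. So the original equation holds at these arguments. At all other arguments the patched equation is the original one. ∎

**Lemma 2 (limits).** *Let Δ₀ ⊆ Δ₁ ⊆ … be sets of equations. Suppose 𝒩_n is a weak model of Δ_n and 𝒩_{n+1} extends 𝒩_n. Then the union of the Δ_n has a predicative model over the union N_ω of the N_n, and this model extends every 𝒩_n.*

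**Proof.** By the elementary chain theorem, N_ω is an elementary extension of each N_n⁺ in the signature of the latter. So it carries a copy (H_n,I_n) of every stage, and this copy is a weak model of Δ_n. The following are first-order properties of N_{n+1}⁺, so they hold in N_ω:

- H_n ⊆ H_{n+1}, and I_{n+1} agrees with I_n on H_n;
- H_{n+1} contains every function definable with parameters in the signature of N_n⁺.

Let H and I be the unions of the H_n and I_n. The equations hold, since any tuple of function arguments lies in some H_n.

For predicativity, we claim that for every term e and every n there is an m with this property: e has a value in (N_ω,H_m,I_m) under every assignment whose functions lie in H_n. We use induction on e, always taking m ≥ n large enough to include the symbols and operators of e.

Suppose m works for e. Once the function variables are assigned, the value of e is a function of its base variables that is definable in the signature of N_m⁺. So λz̄.e denotes a member of H_{m+1}. For a compound term, take the maximum of the indices obtained for its components. This proves the claim and shows that every abstraction denotes a member of H. ∎

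**Proposition 3.** *Let M be any structure whose Σ-reduct satisfies T. Every guarded tame program, possibly using operators of M, has a predicative model over an elementary extension of M.*

**Proof.** Assign to a program the multiset of the numbers k of its blocks. We use well-founded induction in the multiset order, for all M simultaneously. For the empty program, take M and all functions on it.

Otherwise write the program as Λ ∪ B, where B is the last block and is k-tame. By induction Λ has a predicative model 𝒩₀ over an elementary extension of M. If k = 0, interpret the symbols of B by their bodies. The result is predicative because calls to them can be inlined. Assume now that k ≥ 1.

*Step 1: slices.* Suppose we have a predicative model of Λ. For D in B and a value a of its first control, define a new symbol D_a, the *slice* of D at a, which takes the remaining parameters. Obtain its body from b_D as follows:

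- Substitute a for the first control.
- At a tier-1 call G(s,…), evaluate s and the guard. By (T1) they depend only on a and the model of Λ. If the guard is true, replace the guarded call by G_{s(a)}(…). Otherwise replace it by the default constant.
- Replace each call of a higher tier by a call to D_a. This is possible by (T3).

Each slice is a guarded (k−1)-tame block. The other slices that it calls have strictly smaller tier-1 rank. Its equation does not change when the model is extended.

*Step 2: solving all the slices.* Let Γ₀ = Λ. Given 𝒩_n, let Γ_{n+1} consist of Λ and the slices at all control values in N_n. These slices call only symbols of Γ_{n+1}, because s(a) lies in N_n whenever a does.

Suppose 𝒩_n is a predicative model of Γ_n. We construct a predicative model 𝒩_{n+1} of Γ_{n+1} that extends it. Patch the equations of Γ_n as in Lemma 1 and add the new slice equations. Consider the first-order theory consisting of the elementary diagram of N_n⁺ and the axioms for a predicative model of these equations.

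A finite part of this theory contains the equations of only finitely many slices. Interpret all other slices as default constants. Arrange the retained slices after the patched Λ, in a linear order extending the order of their tier-1 ranks. This is a finite guarded tame program in which one k-tame block has been replaced by finitely many (k−1)-tame blocks. By the induction hypothesis, it has a predicative model over an elementary extension of N_n⁺.

So the theory is satisfiable by compactness, and Lemma 1 gives 𝒩_{n+1}. By Lemma 2, the limit is a predicative model of Λ and of the slices at *all* control values in N_ω.

*Step 3: assembling the slices.* In the limit put D(a,…) = D_a(…). Once the first control is fixed, each abstraction in b_D can be written using finitely many slices, so it denotes a member of H. The slice equations give the equation for D. After forgetting the auxiliary symbols, we have a rich weak model of Λ ∪ B over an elementary extension of M.

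*Step 4: comprehension.* An abstraction such as λx.D(x; g), in which the control varies, need not yet denote a member of H. However, Steps 1–3 apply to every guarded tame program with the same multiset, over every structure.

Start with the weak model from Step 3. Repeatedly freeze the current model by Lemma 1, and apply Steps 1–3 to the patched program. This produces a chain of weak models of Λ ∪ B, each extending the previous one. Its limit is predicative by Lemma 2. Take the reduct to the signature of M. ∎

## 7. Proof of Theorem C

**(1) ⇒ (2).** Suppose φ is false in a Henkin model. Interpret the solver's symbols by their denotations. Interpret the constants w̄_i, in order of introduction, as a point where f_i and f′_i differ, if there is one. Then every generated formula is true, so the procedure does not report "valid".

**(2) ⇒ (3)** is immediate.

**(3) ⇒ (1).** Suppose the procedure runs forever. As in [1], compactness gives a first-order model M of T and of all the generated formulas. We construct a predicative countermodel.

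*Recording the search.* Expand the Σ-reduct of M to a structure M♯ with:

- sorts for the closed terms and closed abstractions of each type;
- the map val, sending a closed term to its value in M;
- a predicate saying that a term occurs in some generated formula;
- for each term or abstraction e, the operation σ ↦ eσ that substitutes closed expressions for its free variables.

Each of the following facts is a first-order sentence or a scheme of such sentences. They hold in M♯, and hence in every elementary extension of it.

- **(F1)** The substitution operations commute with the term constructors. For example, (h(ē))σ = h(ēσ).
- **(F2)** The base arguments of an occurring term occur. For h ∈ Σ, val(h(t̄)) = h(val(t̄)).
- **(F3)** If D(t̄; f̄) occurs, then b_D[t̄,f̄] occurs and has the same value. If ((λz̄.e)σ)(t̄) occurs, then e(σ, z̄ ↦ t̄) occurs and has the same value.
- **(F4)** Suppose D(t̄; f̄) and D(t̄′; f̄′) occur, have different values, and satisfy val(t̄) = val(t̄′). Then for some i and w̄, the terms f_i(w̄) and f′_i(w̄) occur and have different values.

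*Matching.* The next notion is a variant of the possible-values relations used in [11]. A function g *matches* a closed abstraction f if

$$g(\mathrm{val}(\bar t))=\mathrm{val}(f(\bar t))\quad\text{whenever } f(\bar t)\text{ occurs}.$$

A tuple (ā; ḡ) *matches* an occurring call D(t̄; f̄) if ā = val(t̄) and each g_i matches f_i.

All calls of D matched by one tuple have the same value. Otherwise (F4) would give two different values for g_i(val(w̄)). Matching is first-order, so "(ā; ḡ) matches an occurring call of D" and "the value of that call" are operators of M♯.

Guard the program Δ. Then patch each equation so that D returns the recorded value whenever its arguments match an occurring call. By Proposition 3, the resulting program has a predicative model 𝒩 over an elementary extension of M♯.

**Claim.** *Let η be an assignment in 𝒩, and let σ be a tuple from its syntax sorts. Suppose η(x) = val(xσ) for each base variable x, and η(g) matches gσ for each function variable g. Then, for operator-free e and f:*

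- *if eσ occurs, the value of e under η is val(eσ);*
- *the value of f under η matches fσ.*

We use simultaneous induction on e and f. Variables are covered by the hypothesis. In each application case, (F1), (F2) and induction show that the base arguments have their recorded values.

- For h(ē), apply (F2).
- For f(ē), the value of f matches fσ by induction, which gives the required value.
- For D(ē; f̄), the tuple of argument values matches the occurring call eσ by induction. The patch returns val(eσ).
- For λz̄.e, suppose ((λz̄.e)σ)(t̄) occurs. By (F3), e(σ, z̄ ↦ t̄) occurs with the same value. Apply the induction hypothesis to e, extending η by z̄ ↦ val(t̄).

This proves the claim.

The term ¬φ occurs and has value true. By the claim, φ is false in 𝒩.

It remains to check the original equations, which we do block by block. Suppose first that (ā; ḡ) matches an occurring call D(t̄; f̄). By (F3) and the claim, the original body has value

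$$\mathrm{val}(b_D[\bar t,\bar f])=\mathrm{val}(D(\bar t;\bar f)).$$

By the patch, this is the value of D at (ā; ḡ).

If (ā; ḡ) matches no call, the guarded equation holds there. The lower definitions have already been checked. So by (T2) each added guard is true whenever its path condition is true. By induction on subterms, the guarded and original versions of a subterm agree whenever its path condition holds. In particular the two bodies agree.

Thus 𝒩 is a predicative model of T ∪ Δ in which φ is false. ∎

## 8. Impredicative comprehension

Call a Henkin model *impredicative* if H is also closed under definitions that quantify over members of H. Henkin models of Church's simple type theory with ite have this property.

**Theorem D.** *Theorem C fails for impredicative models. It already fails for Presburger arithmetic and the tame program consisting of std and*

    iter(n; g) = ite(n ≤ 0, 0, g(iter(n − 1; g))).

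**Proof.** We show that every impredicative model satisfies ∀n std(n). Following Dedekind [13], let K be the intersection of all predicates in H that contain 0 and are closed under adding 1. Then K belongs to H, contains 0, is closed under adding 1, and has only nonnegative elements.

Put g = λx.ite(K(x), x+1, 0) and h(n) = iter(n; g). Every value of g lies in K, so every value of h does too. Therefore ¬std(n) implies

$$n>0,\qquad\neg\mathrm{std}(n-1),\qquad h(n)=h(n-1)+1>0.$$

Let P(k) be the predicate ∀n (h(n) = k → std(n)), which belongs to H. The displayed facts give P(0) and P(k) → P(k+1). Hence P contains K. Since h(n) ∈ K, we get std(n) for every n.

On this goal UQFR₂ runs forever, exactly as in Theorem B(1). ∎

## 9. Scope

The list, tree and Peano programs that [1] uses to explain Liquid Haskell and Leon are tame. For them, Theorem C justifies the explanation that unfolding fails only when a nonstandard countermodel exists. For FLUID as a whole, that explanation is false.

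Theorem C does not cover function parameters that themselves take functions, functions stored in datatypes, or recursive calls whose control is a λ-bound variable. We leave these cases open. Tameness is a sufficient condition, and we do not claim that unfolding is incomplete for every program that violates it.
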